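\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thmm}{Theorem}[section]
\newtheorem{corr}[thmm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\newtheorem*{term}{Terminology}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A quantitative relative Kazhdan Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cornulier described the subsets with relative Property~(T) in connected Lie groups, $p$-adic algebraic groups, and their lattices. They are the bounded subsets for the $H$-metric, which measures how far an element can move the origin in an isometric action on a Hilbert space. We compute this metric, up to quasi-isometry, for all connected Lie groups and all compactly generated $p$-adic algebraic groups, and we determine how closely a single action can approach it. We also compute it for lattices, apart from the contribution of lattices in simple groups of rank one. On an irreducible lattice in a product of at least two simple groups, every conditionally negative definite function is shown to be asymptotic to a linear combination of the distances in the factors.
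\end{abstract}

\maketitle

\section{Introduction}

In \cite{Cor}, Cornulier extended relative Property~(T) to pairs $(G,X)$ in which $X$ is an arbitrary subset of a locally compact group $G$. When $G$ is generated by a compact symmetric neighbourhood $K_G$ of $1$, he encoded all these pairs in a single length function, the \emph{$H$-metric}
$$H_G(g)=\sup_b\|b(g)\|.$$
Here $b$ ranges over the cocycles of unitary representations of $G$ such that $\|b\|\le1$ on $K_G$. The pair $(G,X)$ has relative Property~(T) exactly when $H_G$ is bounded on $X$ \cite[\S2.6]{Cor}.

Let us call $G$ \emph{standard} if it is compactly generated and is a finite product of connected Lie groups and of groups of rational points of connected linear algebraic groups over $p$-adic fields. The \emph{T-radical} of such a factor is $R_T=\overline{S_{nh}[S_{nc},R]}$, where $R$ is the radical, $S_{nc}$ is the product of the noncompact simple Levi factors, and $S_{nh}$ is the product of those with Property~(T). The main theorem of \cite{Cor} says that $H_G$ is bounded on $X$ if and only if $X$ is relatively compact modulo $R_T$. The same holds for lattices in $G$.

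Our purpose is to replace this criterion for boundedness by a formula for $H_G$. Up to finite index, $G/R_T$ is a product $M\iota(S)$ of two commuting subgroups (see \S\ref{s:prelim}). The group $M$ is amenable, and comes from the radical and the compact Levi factors. The group $S$ is the product of the simply connected covers of the noncompact simple factors without Property~(T), and $\iota$ is the natural morphism. The centre $Z$ of $S$ may be infinite, and $\iota(S)$ need not be closed. Denoting word lengths by $|\cdot|$, set
$$\ell(g)=\inf\bigl\{|m|_M+|s|_S^{1/2}\ :\ gR_T=m\,\iota(s)\bigr\}.$$
We write $u\preceq v$ if $u\le Cv+C$ for some constant $C$, and $u\approx v$ if $u\preceq v\preceq u$.

\begin{thmm}[see \S\ref{s:glue}]\label{t:A}
For every standard group $G$, we have $H_G\approx\ell$.
\end{thmm}

Since $\ell$ is proper on $G/R_T$, this contains Cornulier's characterization, one direction of which is used in the proof. It also gives the order of magnitude of all relative Kazhdan constants. Let $\kappa(G,X)$ be the supremum of the $\eps\le 1$ such that, in every unitary representation, every $(K_G,\eps)$-invariant vector is $(X,1)$-invariant.

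\begin{corr}\label{c:kappa}
For every nonempty subset $X$ of a standard group $G$, the number $\kappa(G,X)$ lies between two positive multiples of $(1+\sup_X\ell)^{-1}$, with constants independent of $X$.
\end{corr}

Two cases of Theorem \ref{t:A} were known. Tessera \cite{Tes} proved that $H_G\approx|\cdot|$ for amenable connected Lie groups. For $\SO(n,1)$ and $\SU(n,1)$, the estimate $H_G\approx|\cdot|^{1/2}$ follows from work of Faraut and Harzallah \cite{FH}. For a general connected Lie group with $R_T=1$, a proper cocycle was constructed in \cite[Chap.~4]{CCJJV}, and our lower bound is a quantitative version of that construction. Later extensions of Cornulier's theorem, to abelian and nilpotent normal subgroups \cite{CT2,CWS} and to uniformly bounded representations \cite{DV}, deal with boundedness rather than growth.

The supremum defining $H_G$ is usually not realized by a single cocycle, and we can say exactly what is lost. Call $G$ \emph{flat} if $\iota(Z)$ is relatively compact and $M\iota(Z)$ has a proper cocompact isometric action on a Euclidean space (possibly a point).

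\begin{thmm}[see \S\ref{s:single}]\label{t:single}
Let $G$ be a standard group.
\begin{enumerate}
\item If $G$ is flat, then some cocycle satisfies $\|b\|\approx\ell$.
\item Suppose that $G$ is not flat, and let $\rho:\R_+\to\R_+$ be nondecreasing. There is a cocycle with $\|b(g)\|\ge\rho(\ell(g))$ whenever $\ell(g)$ is large, if and only if
\begin{equation}\label{e:int}
\int_1^\infty\rho(t)^2\,\frac{dt}{t^3}<\infty .
\end{equation}
\end{enumerate}
\end{thmm}

Condition \eqref{e:int} was found by Tessera \cite{Tes} for amenable connected Lie groups of exponential growth; for nilpotent groups see \cite{ANT,Ryo}. By Theorems \ref{t:A} and \ref{t:single}, the equivariant Hilbert compression exponent \cite{GK} of a noncompact standard group is $0$ if $R_T\ne1$, is $1$ if $G$ is amenable, and is $1/2$ in all other cases.

\medskip

Section \ref{S:lattices} deals with a lattice $\Gamma$ in $G$. Say that a simple factor $S_i$ of $S$ is \emph{exceptional} if the projection $\Gamma_i$ of $\Gamma$ to the adjoint group of $S_i$ is discrete. We denote this projection by $\gamma\mapsto\gamma_i$.

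\begin{thmm}[see \S\ref{s:arb}]\label{t:B}
Let $\Gamma$ be a lattice, uniform or not, in a standard group. If there is no exceptional factor, then $H_\Gamma\approx\ell|_\Gamma$. More generally, if $\iota(S_i)$ has finite centre for each exceptional factor (for instance if $G$ is linear), then
$$H_\Gamma(\gamma)\approx\ell(\gamma)+\sum_{S_i\text{ exceptional}}H_{\Gamma_i}(\gamma_i).$$
\end{thmm}

Neither the extra terms nor the condition on centres can be removed (Remark \ref{r:sharp}). We do not compute $H_{\Gamma_i}$ for the rank one lattices $\Gamma_i$ themselves.

The essential case of Theorem \ref{t:B} is that of an irreducible lattice in a product of groups without Property~(T), such as $\SL_2(\Z[\sqrt2])$, $\SL_2(\Z[1/p])$, or their cocompact analogues. The resolutions of \cite{Cor} give no information there, and inducing a cocycle to $G$ only controls it on average. We pass from averages to individual elements by using a random walk in one factor to equidistribute the motion in the other. Combining the result with Shalom's superrigidity theorem \cite{Sha}, we obtain exact asymptotics.

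\begin{thmm}[see \S\ref{s:asym}]\label{t:C}
Let $G=G_1\times\dots\times G_k$ with $k\ge2$, where each $G_i$ is noncompact, and is either a connected simple Lie group with finite centre or a simply connected almost simple $p$-adic algebraic group. Let $I$ index the factors without Property~(T). For $i\in I$, let $r_i(g)=d(o,g_io)$ be the displacement of a base point in the symmetric space or tree of $G_i$, and set $r=\sum_{i\in I}r_i$.

Then, for every conditionally negative definite function $\psi$ on an irreducible lattice $\Gamma\subset G$, there are constants $c_i\ge0$ such that
$$\psi(\gamma)=\sum_{i\in I}c_i\,r_i(\gamma)+o(r(\gamma))\qquad\text{as }r(\gamma)\to\infty .$$
\end{thmm}

For comparison, when no factor has Property~(T), Shalom's theorem and the triangle inequality only give the error term $o(r(\gamma)^2)$.

\section{The $H$-metric}

\begin{term}
Groups are locally compact and second countable, and morphisms are continuous. For a compactly generated group $G$, we fix $K_G$ as above, write $B(R)$ for the ball of radius $R$ in the word length, and set $d(x,y)=|x^{-1}y|$. The letters $C,c$ denote positive constants that may change from line to line.

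A \emph{cocycle} is a continuous map $b:G\to\HH$ with $b(gh)=b(g)+\pi(g)b(h)$, where $\pi$ is a unitary representation on $\HH$. It is \emph{normalized} if $\|b\|\le1$ on $K_G$, and it is a \emph{coboundary} if $b(g)=\pi(g)\xi-\xi$. The functions $\psi=\|b\|^2$ are the continuous, real-valued, conditionally negative definite functions. A nonzero vector $\xi$ is \emph{$(X,\eps)$-invariant} if $\|\pi(g)\xi-\xi\|\le\eps\|\xi\|$ for all $g\in X$.

A morphism $G\to Q$ with dense image is a \emph{resolution} if every affine isometric action of $G$ on a Hilbert space has a nonempty closed invariant affine subspace on which it factors through $Q$. This is one of the equivalent definitions in \cite[Theorem~1.14]{Cor}. If $N$ is a closed normal subgroup and $(G,N)$ has relative Property~(T), then $G\to G/N$ is a resolution.
\end{term}

\subsection{Some stability results}

\begin{lem}\label{l:basic}
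Let $G$ and $Q$ be compactly generated.
\begin{enumerate}
\item $H_G$ is subadditive and $H_G\le|\cdot|$. For every morphism $f:G\to Q$, we have $H_Q\circ f\preceq H_G$.
\item For every cocycle $b$, the function $\|b\|^2$ is an increasing limit of squared norms of coboundaries.
\item Let $u\ge0$. If $\|b\|\preceq u$ for each cocycle $b$, then $H_G\preceq u$.
\item If $f:G\to Q$ is a resolution, then $H_G\approx H_Q\circ f$.
\item If $G$ is open of finite index in $Q$, then $H_G\approx H_Q|_G$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is clear. For (2), Schoenberg's theorem says that $e^{-t\psi}$ is positive definite. So $(1-e^{-t\psi})/t$ is the squared norm of a coboundary, and it increases to $\psi$ as $t$ decreases to $0$.

If (3) failed, there would be normalized cocycles $b_n$ and elements $g_n$ with $\|b_n(g_n)\|\ge4^n(u(g_n)+1)$. Then $\bigoplus2^{-n}b_n$ would contradict the hypothesis.

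Finally, (4) and (5) follow from (1) and (3). In (4), each cocycle of $G$ is at bounded distance from one that factors through $Q$. In (5), each cocycle of $G$ is a direct summand of the restriction of the induced cocycle.
\end{proof}

\begin{lem}\label{l:kappa}
Set $h=\sup_XH_G$. Then $\min(1,1/h)\le\kappa(G,X)\le\min(1,2/h)$.
\end{lem}

\begin{proof}
A $(K_G,\eps)$-invariant vector is $(X,\eps h)$-invariant. Conversely, if $\eps h>2$, choose a normalized cocycle $b$ and $g\in X$ with $\eps\|b(g)\|>2$. A unit vector with coefficient $\exp(-\eps^2\|b\|^2/2)$ is $(K_G,\eps)$-invariant, and $g$ moves it by more than $1$.
\end{proof}

\subsection{Induction}\label{s:ind}

We recall the induction of cocycles \cite{Sha}. Let $\Sigma$ be a closed subgroup of $G$ such that $\Sigma\backslash G$ has an invariant probability measure. Let $q:G\to\Sigma$ be a Borel map with $q(\sigma x)=\sigma q(x)$ for $\sigma\in\Sigma$. Given a cocycle $b$ of $\Sigma$, set $\tilde b(g)(x)=b(q(xg))-b(q(x))$, so that
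\begin{equation}\label{e:ind}
\|\tilde b(g)\|^2=\int_{\Sigma\backslash G}\bigl\|b\bigl(q(x)^{-1}q(xg)\bigr)\bigr\|^2\,dx .
\end{equation}
If this is bounded on $K_G$, then $\tilde b$ is a measurable, hence continuous, cocycle of $G$ for the induced representation. When $\Sigma$ is cocompact, this holds as soon as $q^{-1}(1)$ is relatively compact.

\section{The $H$-metric of connected Lie groups and $p$-adic algebraic groups}

\subsection{Preliminaries}\label{s:prelim}

Let $G=G_0\times\prod_j\mathbf G_j(\K_j)$ be standard, with $G_0$ a connected Lie group, and let $R_T$ be the product of the T-radicals of the factors. Set
$$\overline G=G_0/R_T(G_0)\times\prod_j\bigl(\mathbf G_j/R_T(\mathbf G_j)\bigr)(\K_j).$$
The natural morphism $p:G\to\overline G$ has kernel $R_T$, and its image is open of finite index. We use the following result of \cite[Theorems 1.3 and 1.6]{Cor}.

\begin{thm}[Cornulier]\label{t:cor}
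The pair $(G,R_T)$ has relative Property~(T).
\end{thm}

In each factor of $\overline G$, the noncompact simple Levi factors centralize the radical. Let $M$ be the product, over the factors of $\overline G$, of the connected (Lie or algebraic) subgroups generated by the radical and the compact Levi factors. It is closed and amenable. Let $S=\prod S_i$ be the product of the simply connected covers of the other simple factors, and $\iota:S\to\overline G$ the natural morphism. Each $S_i$ is one of the following:
\begin{itemize}
\item the universal cover of $\SU(n,1)$, $n\ge1$, whose centre is infinite and virtually cyclic;
\item $\mathrm{Spin}(n,1)$, $n\ge3$;
\item a simply connected almost simple $p$-adic group of rank one.
\end{itemize}
The subgroups $M$ and $\iota(S)$ commute, and $L=M\iota(S)$ is open of finite index in $\overline G$. The morphism $M\times S\to L$ has a discrete central kernel, which is finite in the $p$-adic factors. In particular $M$ is compactly generated.

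Let $Z$ be the centre of $S$, and set
$$Y=S/Z=\prod Y_i,\qquad M^+=M\iota(Z).$$
Then $M^+$ is the kernel of the natural morphism $L\to Y$, and $M$ is open in $M^+$. The kernel of $M^+\times S\to L$ is $\{(\iota(z)^{-1},z):z\in Z\}$.

The formula in the introduction defines a symmetric subadditive function $\ell$ on $L$. We extend it to $\overline G$ by $\ell(xf)=\ell(x)$, where $x\in L$ and $f$ ranges over a finite transversal containing $1$, and we pull it back to $G$. By Theorem \ref{t:cor} and Lemma \ref{l:basic}(4,5), \emph{it suffices to prove Theorem \ref{t:A} for $L$}. The same goes for Theorem \ref{t:single}, by the proof of that lemma, since \eqref{e:int} is insensitive to affine changes of the argument and of the value of $\rho$.

\subsection{Simple groups of rank one}\label{s:rank1}

In this subsection $S$ is one of the groups $S_i$, and $Z$ is its centre. Let $o$ be a point of the symmetric space of $S$, or a vertex of its tree. Let $S_o$ be the stabilizer of $o$, and $r(s)=d(o,so)$. The group $S_o$ is compact modulo $Z$ and is transitive on the spheres around $o$. Since $S/Z$ acts properly and cocompactly, every $s\in S$ can be written
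\begin{equation}\label{e:lift}
s=zs',\qquad z\in Z,\quad |s'|\preceq r(s).
\end{equation}
The functions in the next lemma are classical; see \cite{FH} and \cite[Chap.~4]{CCJJV}.

\begin{lem}\label{l:lambda}
There is a continuous function $\lambda:S\to\C$ with $\lambda(1)=0$, whose imaginary part we denote by $\tau$, such that:
\begin{enumerate}
\item $e^{-\theta\lambda}$ is positive definite for all $\theta\ge0$, and $\re\lambda\approx r$;
\item $\lambda(zs)=i\tau(z)+\lambda(s)$ for $z\in Z$, and the morphism $\tau|_Z$ has finite kernel and discrete image.
\end{enumerate}
Moreover $Z$ is undistorted in $S$.
\end{lem}

\begin{proof}
For a tree, take $\lambda=r$. Let $S$ be the universal cover of $\SU(n,1)$. Write the last column of the matrix of $s$ as $\alpha(s)(x_s,1)$, with $x_s$ in the open unit ball of $\C^n$. Then $|\alpha(s)|=\cosh r(s)$ for a suitable scaling of the metric, and
$$\alpha(t^{-1}s)=\alpha(s)\overline{\alpha(t)}\,(1-\langle x_s,x_t\rangle).$$
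Let $\lambda$ be the continuous logarithm of $\alpha$ that vanishes at $1$. By connectedness,
$$\lambda(t^{-1}s)=\lambda(s)+\overline{\lambda(t)}+\log(1-\langle x_s,x_t\rangle),$$
with the principal branch. Since $(1-w)^{-\theta}$ has nonnegative Taylor coefficients, (1) follows.

For $z\in Z$ we have $x_z=0$ and $\alpha(z)^{n+1}=1$. The loop $\mathrm{diag}(e^{-it},1,\dots,1,e^{it})$ gives an element of $Z$ with $\tau=2\pi$. This proves (2). The displayed identity also gives $|\tau(st)-\tau(s)-\tau(t)|\le\pi/2$. Hence $|\tau|\preceq|\cdot|$, and $Z$ is undistorted.

For $\mathrm{Spin}(n,1)$, use the inclusion $\SO_0(n,1)\subset\SU(n,1)$; then $\tau=0$.
\end{proof}

\begin{lem}\label{l:centre}
For $z\in Z$, we have $H_S(z)\preceq|z|_S^{1/2}$.
\end{lem}

\begin{proof}
We can suppose that $Z$ is infinite. Choose $W$ in the Lie algebra such that $z_0=\exp(2\pi W)$ generates a subgroup of finite index in $Z$. By Lemmas \ref{l:lambda} and \ref{l:basic}(2), it suffices to show that $\|\pi(z_0^n)\xi-\xi\|\le C\sqrt{|n|}$ whenever $K_S$ moves $\xi$ by at most $1$.

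Set $\eta=\pi(f)\xi$, where $f$ is a fixed smooth probability density supported in $K_S$. Then $\|\eta-\xi\|\le1$ and $\eta$ is smooth. The invariant derivatives of $f$ have integral zero, so $\|X\eta\|\le C_X$ for each $X$ in the Lie algebra, with $C_X$ independent of $\pi$ and $\xi$.

Write $\pi(\exp tW)=e^{itA}$ with $A$ self-adjoint, and set $J=\mathrm{sign}(\sin2\pi A)$. This self-adjoint contraction is a Borel function of $\pi(z_0)$, so it commutes with $\pi(S)$. For all real $a$ we have $|a|\le a\,\mathrm{sign}(\sin2\pi a)+4a^2$. Writing $W=\sum_j[X_j,X'_j]$, we get
$$\langle|A|\eta,\eta\rangle\le|\langle W\eta,J\eta\rangle|+4\|W\eta\|^2\le2\sum_j\|X_j\eta\|\,\|X'_j\eta\|+4\|W\eta\|^2\le C.$$
Since $|e^{ix}-1|^2\le2|x|$, it follows that $\|\pi(z_0^n)\eta-\eta\|^2\le C|n|$.
\end{proof}

Let $\nu$ be the uniform probability measure on $K_S$, and let $(X_n)$ be the random walk on $S$ with step law $\mu=\nu*\nu$. Since $S/Z$ is not amenable, $r(X_n)/n$ converges almost surely to a constant $v>0$. For a coboundary, we have $\E\|b(X_n)\|^2=2\langle(1-\pi(\mu)^n)\xi,\xi\rangle$ with $0\le\pi(\mu)\le1$. So, by Lemma \ref{l:basic}(2), for every cocycle $b$,
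\begin{equation}\label{e:walk}
n\mapsto\frac1n\,\E\|b(X_n)\|^2\quad\text{is nonincreasing}.
\end{equation}
This use of random walks follows Naor and Peres \cite{NP}.

\begin{prop}\label{p:upper}
We have $H_S\preceq|\cdot|_S^{1/2}$.
\end{prop}

\begin{proof}
Let $b$ be normalized. By \eqref{e:walk} and Markov's inequality, for every large $n$ there is $t\in S$ with
$$|t|\le2n,\qquad r(t)\ge vn/2,\qquad\|b(t)\|^2\le12n.$$
Given $s$, choose such an $n\preceq|s|$ with $vn/2\ge r(s)$. There is a point of the orbit $So$ at distance $r(t)$ from both $o$ and $so$. (In a tree, branch off at the midpoint of $[o,so]$, which is a vertex of degree at least $3$.) Hence $s\in S_otS_otS_o$.

Thus $s=k_1tk_2tk_3z$, with the $k_j$ in a fixed compact set and $z\in Z$. Necessarily $|z|_S\preceq n$, so Lemma \ref{l:centre} gives $\|b(s)\|\preceq\sqrt n$.
\end{proof}

\subsection{The amenable part}

\begin{prop}\label{p:folner}
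For every $R\ge1$ there is a unit vector $f\in L^2(M)$, supported in $B(CR)$, that is moved by at most $C/R$ under left translation by $K_M$. Here $M$ carries a left Haar measure.
\end{prop}

\begin{proof}
Taking tensor products, we can treat the factors of $M$ separately. For an amenable connected Lie group, this is Tessera's theorem \cite{Tes} that the isoperimetric profile inside balls is linear. We adapt his construction to a $p$-adic factor.

Write $M=U\rtimes D$, with $U$ unipotent and $D$ reductive. The derived group of $D$ is anisotropic. So the maximal split central torus $T$ of $D$ is cocompact, and $D$ has a compact open normal subgroup $D_0$ with $D/D_0\simeq\Z^d$. Embed $M$ in a general linear group so that $U$ is upper unitriangular.

The weight zero of $T$ does not occur in $U/[U,U]$. Otherwise $M$ would have a quotient $V\rtimes D$, where $V\ne0$ is a vector space on which $D$ acts through a compact group, and this quotient is not compactly generated. So the Lie algebra of $U$ is generated by finitely many vectors $w$ of nonzero weight. Conjugating by $T$, we get $|\exp(tw)|\preceq\log(2+|t|)$. By induction along the lower central series, each $u\in U$ is a product of boundedly many such elements, with $|t|$ polynomially bounded in the matrix norm $\|u\|$. Hence $|u|\preceq\log\|u\|$.

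Let $a:M\to\Z^d$ be the quotient by $N=UD_0$, and give $\Z^d$ the quotient word length. We can suppose that $R$ is an integer. Let $N_R$ be the subgroup generated by $N\cap B(2R+1)$. It is contained in $U_RD_0$, where $U_R$ is generated by unitriangular matrices of norm at most $e^{CR}$. By the ultrametric inequality, all elements of $U_R$ have norm at most $e^{C'R}$. So $N_R$ is an open subgroup contained in $B(C''R)$.

The set $F=B(R)N_R$ consists of exactly one left coset of $N_R$ above each point of the $R$-ball of $\Z^d$. If $x\in F$, $k\in K_M$ and $|a(kx)|\le R$, then $kx\in F$. Therefore $f=(R-|a|)\mathbf 1_F$ satisfies $|f(kx)-f(x)|\le\mathbf 1_F(x)$, while $\|f\|^2\ge cR^2\mathrm{vol}(F)$. It remains to normalize $f$.
\end{proof}

\subsection{Gluing along the centre}\label{s:glue}

We return to the notation of \S\ref{s:prelim}. Let $r_i,\lambda_i,\tau_i$ be the functions attached to $S_i$, and $r=\sum r_i$. By Lemma \ref{l:lambda}, $\sum\re\lambda_i$ is conditionally negative definite and factors through $Y$. So $L$ has a cocycle $b_Y$ with
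$$\|b_Y(m\iota(s))\|^2\approx r(s).$$

\begin{prop}\label{p:scale}
There are constants $C,c>0$ with the following property. For each $R\ge C$, there is a cocycle $b_R$ of $L$ such that $\|b_R\|\le C$ on $K_L$, and $\|b_R(g)\|\ge cR$ whenever $\ell(g)\ge CR$.
\end{prop}

\begin{proof}
We first construct a vector in the left regular representation $\varrho$ of $M^+$. Take $f$ as in Proposition \ref{p:folner}, extended by zero to $M^+$. The abelian group $Z$ is finitely generated. So a tent function provides a unit vector $h\in\ell^2(Z)$ that is invariant under the torsion subgroup, supported in the ball of radius $CR^2$, and moved by at most $CR^{-2}$ by the generators. Set
$$\eta(x)=\Bigl(\sum_{z\in Z}|h(z)|^2\,|f(\iota(z)^{-1}x)|^2\Bigr)^{1/2}.$$
This is a unit vector, and $\ell\le CR$ wherever it is nonzero. Since $\iota(Z)$ is central, the triangle inequality in $\ell^2(Z)$ gives
\begin{equation}\label{e:eta}
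\|\varrho(m)\eta-\eta\|\le CR^{-1}\quad(m\in K_M),\qquad\|\varrho(\iota(z))\eta-\eta\|\le CR^{-2}\quad(z\in K_Z).
\end{equation}

Next we extend its coefficient to $L$. Let $\tau:S\to\R^k$ collect the $\tau_i$ of the factors with infinite centre. Then $\tau(Z)$ is a lattice in $\R^k$, and the kernel of $\tau|_Z$ is the torsion subgroup. A character $\chi$ of $Z$ that is trivial on torsion can thus be written $\chi=e^{-i\theta\cdot\tau}$. Choose $\theta=\theta(\chi)$ of minimal norm, in a Borel way, so that
\begin{equation}\label{e:theta}
|\theta(\chi)|^2\le C\sum_{z\in K_Z}|\chi(z)-1|^2 .
\end{equation}
By Lemma \ref{l:lambda}, and complex conjugation in the factors where $\theta_j<0$, the function
$$\varphi_\theta(s)=\exp\Bigl(-\sum_j|\theta_j|\re\lambda_j(s_j)-i\,\theta\cdot\tau(s)\Bigr)$$
is positive definite on $S$. It satisfies $\varphi_{\theta(\chi)}(zs)=\chi(z)\varphi_{\theta(\chi)}(s)$, and $|1-\varphi_\theta|\le C|\theta|$ on $K_S$.

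Let $E$ be the spectral measure of $\varrho\circ\iota|_Z$. As $\eta$ is invariant under the torsion of $Z$, we can define
$$\Phi(x,s)=\int\varphi_{\theta(\chi)}(s)\,\langle dE(\chi)\varrho(x)\eta,\eta\rangle\qquad(x\in M^+,\ s\in S).$$
This function is continuous. It is positive definite: if $\theta$ is replaced by a simple function of $\chi$, it becomes a finite sum of products of positive definite functions, and we can pass to the limit. Moreover $\Phi(x\iota(z)^{-1},zs)=\Phi(x,s)$. Hence $\Phi$ is the coefficient of a unit vector $\xi$ in a representation $\pi$ of $L$, and it agrees on $M^+$ with the coefficient of $\eta$. For $s\in K_S$, the Cauchy--Schwarz inequality, \eqref{e:theta} and \eqref{e:eta} give
$$\|\pi(\iota(s))\xi-\xi\|^2\le C\int|\theta(\chi)|\,\langle dE(\chi)\eta,\eta\rangle\le CR^{-2}.$$
Consequently the cocycle
$$b_R(g)=R\,(\pi(g)\xi-\xi)\oplus b_Y(g)$$
is bounded on $K_L$, uniformly in $R$.

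Suppose that $g=m\iota(s)$ satisfies $\|b_R(g)\|<cR$. Then $r(s)\le C(c^2R^2+1)$. Write $s=zs'$ as in \eqref{e:lift}. By Proposition \ref{p:upper}, $\|b_R(\iota(s'))\|\le C(cR+1)$. So $x=m\iota(z)=g\iota(s')^{-1}$ satisfies
$$R\,\|\varrho(x)\eta-\eta\|\le cR+C(cR+1),$$
with $C$ independent of $c$. For $c$ small and $R$ large this is less than $\sqrt2R$, so that $\varrho(x)\eta$ and $\eta$ are not orthogonal. This forces $\ell(x)\le CR$. Finally $\ell(g)\le\ell(x)+|s'|^{1/2}\le CR$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:A} and Corollary \ref{c:kappa}]
By Lemma \ref{l:basic}(1) and Proposition \ref{p:upper}, we have $H_L(m\iota(s))\preceq|m|+|s|^{1/2}$. Hence $H_L\preceq\ell$. Proposition \ref{p:scale} with $R=\ell(g)/C$ gives $\ell\preceq H_L$. The corollary follows by Lemma \ref{l:kappa}.
\end{proof}

\subsection{The growth of a single cocycle}\label{s:single}

For the Heisenberg group, the following inequality is in \cite{ANT}.

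\begin{lem}\label{l:vertical}
Let $y$ be a central element of a compactly generated group $N$, with $H_N(y^n)\preceq n^\alpha$ for some $0<\alpha<1$. Then every cocycle of $N$ satisfies $\sum_{n\ge1}\|b(y^n)\|^2n^{-1-2\alpha}<\infty$.
\end{lem}

\begin{proof}
For $j\ge0$, let $b_j$ be the component of $b$ in the spectral subspace where $y$ acts by $e^{i\theta}$ with $2^{-j-1}\pi<|\theta|\le2^{-j}\pi$. This is a cocycle of $N$, since $y$ is central. The remaining component is linear in $n$ along $y^n$, hence vanishes there because $\alpha<1$.

Set $e_j=\sup_{K_N}\|b_j\|$. Averaging $\|b_j(k)\|\le\|b_j(kh)\|+\|b_j(h)\|$ over $h\in K_N$ gives $e_j^2\le C\int_{B(2)}\|b_j\|^2$. So $\sum e_j^2<\infty$.

The vector $b_j(y^n)$ is obtained from $b_j(y)$ by a spectral multiplier of modulus $|\sin(n\theta/2)/\sin(\theta/2)|$. This modulus is at most $\min(n,2^{j+1})$, and is at least $c2^j$ for $n=2^j$. Therefore
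$$\|b_j(y^n)\|\le C\min(1,2^{-j}n)\,\|b_j(y^{2^j})\|\le C\min(1,2^{-j}n)\,2^{\alpha j}e_j .$$
It follows that $\sum_n\|b_j(y^n)\|^2n^{-1-2\alpha}\le Ce_j^2$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:single}]
(1) Restrict the Euclidean action of $M^+$ to the fixed subspace of $\iota(Z)$, which is nonempty. The resulting action is still proper and cocompact. It extends to $L$, with $\iota(S)$ acting trivially, and gives a cocycle $b'$ with $\|b'(m\iota(s))\|\approx|m|$. Since $\iota(Z)$ is bounded, \eqref{e:lift} gives $\ell(m\iota(s))\preceq|m|+r(s)^{1/2}$. So $b'\oplus b_Y$ is as required.

(2) Suppose that \eqref{e:int} holds. With the constants of Proposition \ref{p:scale}, the numbers $a_j=\rho(C2^{j+1})/(c2^j)$ are square-summable. The sum $\bigoplus a_jb_{2^j}$ over all large $j$ is the required cocycle.

Conversely, let $b$ satisfy $\|b\|\ge\rho\circ\ell$ where $\ell$ is large.

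\emph{First case: the Lie factor $M_0$ of $M$ has exponential growth, or some $p$-adic factor has a nontrivial unipotent radical.} We claim that the quotient $M/Z(M)$ of $L$ contains a quasi-isometrically embedded free semigroup on two generators. If $M_0$ has exponential growth, then so does $M_0/Z(M_0)$, since this is read on the eigenvalues of the adjoint representation \cite{Gui}. Every connected Lie group of exponential growth contains such a semigroup \cite{CT1}. In the $p$-adic case, with the notation of Proposition \ref{p:folner}, the group acts by affine similarities on a weight space of $U/[U,U]$, with a suitable ultrametric norm, hence on its tree of balls. Two elements that map a ball onto disjoint subballs generate the required semigroup. This proves the claim.

Lifting the two generators to $M$, we get a Lipschitz map from the rooted binary tree to $L$, along which $\ell$ dominates the tree distance. Now compose with $b$. The compression function of a Lipschitz map from this tree to a Hilbert space satisfies \eqref{e:int}, by Tessera's refinement \cite{Tes} of a theorem of Bourgain. Hence so does $\rho$.

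\emph{Second case.} Otherwise $M$, and hence $M^+$, has polynomial growth \cite{Gui}. By Losert's theorem \cite{Los}, there is a proper morphism $\phi:M^+\to N\rtimes O$ with cocompact image, where $N$ is a simply connected nilpotent Lie group and $O$ is a compact group acting faithfully. We can suppose that $M^+$ projects densely to $O$. The elements of $\phi\iota(Z)$ have bounded conjugacy classes, so they lie in the centre of $N$. They are then central in $N\rtimes O$.

Let $k$ be the maximum of $2$ and the nilpotency class of $N$. Fix a compact set $\Omega\subset N\rtimes O$. We claim that, for $y$ central in $N$ and $x\in M^+$,
\begin{equation}\label{e:vert}
\phi(x)\in\Omega y\Omega^{-1}\quad\Longrightarrow\quad\|\log y\|\preceq\ell(x)^k .
\end{equation}
Indeed, write $x=m\iota(z)$ with $|m|+|z|_S^{1/2}\le\ell(x)+1$; necessarily $z\in Z$. As $Z$ is undistorted, $\|\log\phi\iota(z)\|\preceq\ell(x)^2$. The central element $y\,\phi\iota(z)^{-1}$ of $N$ has word length $\preceq\ell(x)$, so its logarithm has norm $\preceq\ell(x)^k$ \cite{Gui}. The claim follows.

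If $N$ is abelian, then $\iota(Z)$ is unbounded, because $G$ is not flat. So there is $z\in Z$ with $\phi\iota(z)\ne1$, and \eqref{e:vert} gives $\sqrt n\preceq\ell(\iota(z)^n)$. We apply Lemma \ref{l:vertical} to $\iota(z)\in L$, with $\alpha=1/2$.

If $N$ is not abelian, choose $y\ne1$ in the last nontrivial term of its lower central series, so that $|y^n|\preceq n^{1/k}$. Up to a bounded error, $b|_{M^+}$ factors through $\phi(M^+)$. Induce it to $N\rtimes O$; this is possible as both groups are unimodular. By \eqref{e:ind} and \eqref{e:vert}, $\|\tilde b(y^n)\|\ge\rho(cn^{1/k})-C$ for large $n$. We apply Lemma \ref{l:vertical} to $y\in N$, with $\alpha=1/k$.

In both situations we obtain $\sum_n\rho(cn^{1/k})^2n^{-1-2/k}<\infty$, which is \eqref{e:int}.
\end{proof}

\section{The $H$-metric of lattices}\label{S:lattices}

\subsection{Irreducible lattices}

Let $\Lambda$ be an irreducible lattice in a product $Y=\prod Y_i$ of at least two noncompact groups, each of which is the quotient by its centre of a simply connected simple Lie or $p$-adic group. We use the following results.
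\begin{itemize}
\item[(a)] $\Lambda$ is arithmetic \cite[Chap.~IX]{Mar}. By strong approximation, it projects densely to every proper subproduct.
\item[(b)] $\Lambda$ is finitely generated and undistorted in $Y$ (Lubotzky, Mozes and Raghunathan \cite{LMR}).
\item[(c)] $\Lambda$ is commensurable to a lattice $\Lambda'$ such that no $Y_i$ almost has invariant vectors in $L^2_0(\Lambda'\backslash Y)$. Indeed, by (a) we can take for $\Lambda'$ a congruence lattice, and apply Clozel's theorem on Property $(\tau)$ \cite{Clo}; see also \cite{KS}.
\end{itemize}

\begin{thm}\label{t:irr}
Let $S$ be a product of at least two of the groups of \S\ref{s:rank1}, with centre $Z$. Let $\Sigma$ be the preimage in $S$ of an irreducible lattice $\Lambda\subset S/Z$. Then $H_\Sigma\preceq|\cdot|_S^{1/2}$.
\end{thm}

\begin{proof}
By Lemma \ref{l:basic}(5), we can suppose that $\Lambda=\Lambda'$. Group the factors as $S=S_1\times S_2$, with both parts nontrivial, and take $K_S=K_1\times K_2$. Set $X=\Sigma\backslash S$, and denote its invariant probability measure by $\mathrm{vol}$. Let $\nu_j$ be the uniform probability measure on $K_j$, and $\mu_j=\nu_j*\nu_j$. By (c), both $\mu_1$ and $\mu_2$ act on $L^2_0(X)$ with norm at most some $\beta<1$.

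\emph{The induced cocycle.} By (b), and since $Z$ is undistorted in $S$, the group $\Sigma$ is finitely generated and undistorted in $S$. The function $\delta(x)=d(x,\Sigma)$ belongs to $L^2(X)$. Indeed, $t$ steps of law $\mu_1$ cannot lead from $A=\{\delta\le1\}$ to $A_t=\{\delta>2t+1\}$, so the spectral gap gives $\mathrm{vol}(A)\,\mathrm{vol}(A_t)\le\beta^{2t}$.

Let $q:S\to\Sigma$ be an equivariant Borel choice of a nearest point. Given a normalized cocycle $b$ of $\Sigma$, set
$$D(x,y)=\|b(q(x))-b(q(y))\|.$$
This is a $\Sigma$-invariant pseudometric on $S$, and $D(1,\sigma)=\|b(\sigma)\|$ for $\sigma\in\Sigma$. As $\Sigma$ is undistorted,
\begin{equation}\label{e:D1}
D(x,y)\le C\bigl(\delta(x)+d(x,y)\bigr).
\end{equation}
So $b$ can be induced to $S$ as in \S\ref{s:ind}, and Proposition \ref{p:upper} gives
\begin{equation}\label{e:D2}
\int_XD(x,xg)^2\,dx\le C(1+|g|)\qquad(g\in S).
\end{equation}

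Call a random element $x$ of $S$ \emph{diffuse} if the law of its image in $X$ has a density of $L^2$-norm at most $C_0$. Here $C_0\ge2$ is fixed so that a uniform element of $K_S$ is diffuse. If $x$ is diffuse, then \eqref{e:D1}, \eqref{e:D2} and the Cauchy--Schwarz inequality give:
\begin{itemize}
\item[(i)] $\E D(x,y)\le C$, for every random $y$ with $d(x,y)\le2$;
\item[(ii)] $\E D(x,xg)\le C\sqrt{1+t}$, for every random $g$ independent of $x$ with $|g|\le t$.
\end{itemize}
We are going to join $1$ to any element of $\Sigma$ by a bounded number of such moves.

\emph{A random path.} Fix $\sigma=(s_1,s_2)\in\Sigma$, with $n=|\sigma|_S\ge1$. The set
$$V_j=\{e\in K_j:\ s_j^{-1}es_j\in K_j\text{ and }s_jes_j^{-1}\in K_j\}$$
has Haar measure at least $e^{-Cn}$, since $\|\mathrm{Ad}(s_j^{\pm1})\|\le e^{Cn}$. Choose six independent random elements $u_j,e_j,w_j\in S_j$ ($j=1,2$) as follows: $u_j$ is uniform in $K_j$, $e_j$ is uniform in $V_j$, and $w_j$ has law $\mu_j^{*an}$. The integer $a$ is a constant, which we now fix.

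Let $x$ be a random element of $B(n+1)$, independent of $w_j$, whose density is at most $e^{Cn}$. The set $\Sigma\cap B(2n+2)$ has at most exponentially many elements, so the image of $x$ in $X$ has density at most $e^{C'n}$. The image of $xw_j$ therefore has a density of $L^2$-norm at most $1+\beta^{an}e^{C'n}$. We fix $a$, independently of $\sigma$, so that this is at most $2$. Then $xw_j$ is diffuse.

Set $x_0=(u_1,u_2)$ and $y=(s_1u_1,u_2)$, and consider the two chains
\begin{gather*}
x_0\to x_0w_2\sim(e_1,u_2)w_2\to(e_1s_1,u_2)w_2\sim yw_2\to yw_1w_2,\\
\sigma x_0\to\sigma x_0w_1\sim(s_1u_1,s_2e_2)w_1\to(s_1u_1,s_2e_2s_2^{-1})w_1\sim yw_1\to yw_1w_2 .
\end{gather*}
The first terms $x_0$ and $\sigma x_0$ have the same image in $X$, and are diffuse. All intermediate terms are diffuse by the previous paragraph.

Two terms joined by $\sim$ are at distance at most $2$, by the definition of $V_j$ and because $S_1$ commutes with $S_2$. Each arrow is a right multiplication by an element of length at most $2an$, independent of the term on its left. These elements are $w_2,s_1,w_1$ in the first chain, and $w_1,s_2^{-1},w_2$ in the second.

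The two chains have the same endpoint, and $D(1,x_0)=D(\sigma,\sigma x_0)\le C$ by \eqref{e:D1}. Taking expectations in the triangle inequality, and using (i) and (ii), we obtain $\|b(\sigma)\|=D(1,\sigma)\le C\sqrt n$.
\end{proof}

\subsection{Arbitrary lattices}\label{s:arb}

Let $\Gamma$ be a lattice in a standard group $G$. Let $P$ be the product of the adjoint groups of all the noncompact simple Levi factors of $G$. The natural morphism $\alpha:G\to P$ has open image of finite index, and its kernel $A$ is amenable. The next lemma belongs to the theory of Auslander, Mostow and Wang, extended to $p$-adic factors by Benoist and Quint \cite{BQ}. We include a derivation.

\begin{lem}\label{l:aus}
The group $\Lambda=\alpha(\Gamma)$ is a lattice in $P$, and $\Gamma\cap A$ is a cocompact lattice in $A$.
\end{lem}

\begin{proof}
Separate the real and $p$-adic factors as $P=P_\infty\times P_f$, and let $U$ be a compact open subgroup of $P_f$. Then $\Gamma_U=\Gamma\cap\alpha^{-1}(P_\infty\times U)$ is a lattice in $\alpha^{-1}(P_\infty\times U)$, in which $\alpha^{-1}(U)$ is closed, normal and amenable.

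By \cite[\S9]{BG}, the closure of the image of a discrete subgroup, modulo a closed amenable normal subgroup, has amenable identity component. For the image of $\Gamma_U$ in $P_\infty$, this component is normal by the Borel density theorem, hence trivial. So this image is discrete, and $\Lambda$ coincides with $\Lambda\cap U$ near $1$.

The group $\Lambda\cap U$ is a quotient of a discrete subgroup of $\alpha^{-1}(U)$. It is thus amenable, hence virtually solvable by the Tits alternative. For each prime, the corresponding Lie algebra of $\overline\Lambda$ is therefore solvable. By Borel density it is an ideal, so it is zero. Hence $\Lambda$ is discrete.

It follows that $\Lambda$ and $\Gamma\cap A$ are lattices in $P$ and $A$ \cite[Theorem~1.13]{Rag}. Finally, lattices in a finite product of real and $p$-adic Lie groups with amenable Lie algebras are cocompact \cite{BQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
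By Lemma \ref{l:basic}(5), we can replace $\Gamma$ by a subgroup of finite index. So we can suppose that $p(\Gamma)\subset L$, and that $\Lambda$ is a direct product of irreducible lattices in subproducts of $P$. We also replace each exceptional factor $S_i$ by its quotient by $S_i\cap\ker\iota$, which has finite centre. This does not change $\ell$, up to $\approx$.

Set $Q=\overline{p(\Gamma)}$. By Theorem \ref{t:cor} and \cite[Theorem~1.8]{Cor}, the morphism $\Gamma\to Q$ is a resolution.

The subgroup $p(A)\cap L$ is open of finite index in $M^+$. So, by Lemma \ref{l:aus}, $\Delta=Q\cap M^+$ is cocompact and of finite covolume in $M^+$. In particular $QM^+$ is closed, and the image of $Q$ in $Y$ is the closure of the projection of $\Lambda$. Let $\Sigma$ be the preimage of this closure in $S$. By (a), $\Sigma$ is a direct product of groups of three kinds:
\begin{itemize}
\item whole factors $S_i$, coming from the irreducible factors of $\Lambda$ that also involve a simple group with Property~(T);
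\item groups as in Theorem \ref{t:irr};
\item for each exceptional factor, a finite central extension of $\Gamma_i$.
\end{itemize}
Thus $\Sigma$ is compactly generated. Let $\bar s_i$ be the image of $s\in\Sigma$ in $\Gamma_i$. By Proposition \ref{p:upper}, Theorem \ref{t:irr} and Lemma \ref{l:basic}(1,4),
\begin{equation}\label{e:sigma}
H_\Sigma(s)\preceq|s|_S^{1/2}+\sum_{S_i\text{ exceptional}}H_{\Gamma_i}(\bar s_i).
\end{equation}

Set $\widehat Q=\{(m,s)\in M^+\times S:m\iota(s)\in Q\}$. This closed subgroup projects onto $\Sigma$ with kernel $\Delta$. Hence $\widehat Q\backslash(M^+\times\Sigma)=\Delta\backslash M^+$ is compact. Its $M^+$-invariant probability measure is unique, so it is also $\Sigma$-invariant. In particular $\widehat Q$ and its quotient $Q$ are compactly generated, and $\Gamma$ is finitely generated by \cite[Theorem~1.9]{Cor}.

Let $b$ be a cocycle of $Q$, pulled back to $\widehat Q$. Induce it to $M^+\times\Sigma$, using a relatively compact Borel transversal $\Omega\subset M^+$. By \eqref{e:ind}, $\|\tilde b(1,s)\|^2$ is an average of numbers $\|b(m',s)\|^2$, with $(m',s)\in\widehat Q$ and $m'\in\Omega\Omega^{-1}$. So one such $m'$ satisfies $\|b(m',s)\|\le\|\tilde b(1,s)\|$. Any $(m,s)\in\widehat Q$ differs from $(m',s)$ by the element $mm'^{-1}$ of $\Delta$, and $\Delta$ is undistorted in $M^+$. Hence
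$$\|b(m,s)\|\preceq|m|_{M^+}+H_\Sigma(s).$$
Apply this to all decompositions $p(\gamma)=m\iota(s)$, with $m\in M$ and $s\in S$. By \eqref{e:sigma} and Lemma \ref{l:basic}(3,4), we get
$$H_\Gamma(\gamma)\preceq\ell(\gamma)+\sum_{S_i\text{ exceptional}}H_{\Gamma_i}(\gamma_i).$$
The reverse inequality follows from Theorem \ref{t:A} and Lemma \ref{l:basic}(1).
\end{proof}

\begin{rem}\label{r:sharp}
A lattice of $\SL_2(\R)$ virtually maps onto $\Z$, so its $H$-metric grows linearly along some cyclic subgroup. Thus the extra terms in Theorem \ref{t:B} are needed.

The braid group on three strands is a lattice in the universal cover of $\SL_2(\R)$, and has a morphism to $\Z$ that is nonzero on a central element $z$. Then $H_\Gamma(z^n)\approx n$, whereas the formula of Theorem \ref{t:B} would give $\sqrt n$. So the condition on centres is needed too.
\end{rem}

\subsection{Asymptotics of conditionally negative definite functions}\label{s:asym}

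\begin{proof}[Proof of Theorem \ref{t:C}]
First let $b$ be a cocycle of a single factor $G_i$, with $i\in I$. The stabilizer of $o$ is compact and transitive on spheres, so Proposition \ref{p:upper} gives
$$\bigl|\,\|b(g)\|-\|b(h)\|\,\bigr|\preceq|r_i(g)-r_i(h)|^{1/2}.$$
Take for $h$ the random walk $X_n$ of \S\ref{s:rank1}, with $n=\lfloor r_i(g)/v\rfloor$. Since $\E|r_i(X_n)-r_i(g)|=o(n)$, we obtain
$$\|b(g)\|=\bigl(\E\|b(X_n)\|^2\bigr)^{1/2}+o(\sqrt n).$$
By \eqref{e:walk}, there is therefore $c_i\ge0$ such that
\begin{equation}\label{e:asym}
\|b(g)\|^2=c_i\,r_i(g)+o(r_i(g)).
\end{equation}

Now write $\psi=\|b\|^2$, where $b:\Gamma\to\HH$ is a cocycle. Let $\HH_i$ be the closed invariant subspace of vectors whose orbit map factors continuously through $G_i$. Shalom's superrigidity theorem \cite[Theorem~4.1]{Sha}, which applies to nonuniform lattices by \cite[\S2]{Sha}, gives a decomposition
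$$b=b_0+b_1+\dots+b_k .$$
Here $b_0$ is a pointwise limit of coboundaries, and for $i\ge1$, $b_i$ comes from a cocycle of $G_i$ with values in $\HH_i$.

Let us check that $b_1,\dots,b_k$ have orthogonal ranges. Since $G_i$ is perfect, $b_i$ takes its values in the orthogonal complement $\HH_i'$ of the invariant vectors in $\HH_i$. The projection onto $\HH'_i$ commutes with $\Gamma$, so it maps $\HH'_j$ into $\HH'_i\cap\HH'_j$. For $i\ne j$, some sequence in $\Gamma$ tends to $1$ in $G_j$ and to infinity in $G_i$; this follows from (a), together with discreteness if $k=2$. By the Howe--Moore theorem, $\HH'_i\cap\HH'_j=0$, as required.

For $i\notin I$, $i\ge 1$, the cocycle $b_i$ is bounded. So \eqref{e:asym} gives
$$\|(b_1+\dots+b_k)(\gamma)\|^2=\sum_{i\in I}c_i\,r_i(\gamma)+o(r(\gamma)).$$
For every $\eps>0$, the cocycle $b_0$ is the sum of a coboundary and of $\eps$ times a normalized cocycle. Hence $\|b_0\|\le C_\eps+\eps H_\Gamma$. There is no exceptional factor, so $H_\Gamma\preceq\sqrt r$ by Theorem \ref{t:B}. Thus $\|b_0(\gamma)\|=o(\sqrt{r(\gamma)})$, and the theorem follows.
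\end{proof}

\begin{que}
Does some lattice $\Gamma$ in $\SO(n,1)$ or $\SU(n,1)$, $n\ge2$, satisfy $H_\Gamma\approx|\cdot|^{1/2}$? No finite index subgroup of such a lattice could map onto $\Z$.
\end{que}

\end{document}
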